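\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\sub}[1]{\langle #1\rangle}

\begin{document}

\title{Manifold Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth manifolds of a given dimension $d\geq 3$ can be triangulated with dual graphs of bounded twin-width. We ask whether the dual graphs can be made to exclude a minor. We show that they cannot when $d\geq 15$, whereas every closed orientable $3$-manifold has a triangulation whose dual graph is planar.
\end{abstract}

\vspace{1cm}

Let $M$ be a closed connected $d$-manifold. By a \textit{triangulation} of $M$ we mean finitely many $d$-simplices, with their facets glued in pairs by affine maps, whose quotient is homeomorphic to $M$. It need not be a simplicial complex, and it may have only one vertex.

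\begin{definition}
The \textit{dual graph} $G$ of a triangulation has a vertex for each $d$-simplex and an edge for each gluing. Its \textit{Hadwiger number} $\eta(G)$ is the largest $n$ such that the complete graph $K_n$ is a minor of $G$.
\end{definition}

\begin{definition}
The \textit{Hadwiger number} $\eta(M)$ is the least value of $\eta(G)$ among all triangulations of $M$.
\end{definition}

Write $S_g$ for the closed orientable surface of genus $g$, and $S_g^5$ for the product of five copies. We will prove:

\begin{quote}
$(\ast)$\quad \textit{For every $d\geq 15$ and every $n$ there is a $g_0$ such that $\eta(S_g^5\times L)\geq n$ for all $g\geq g_0$ and all closed connected $(d-10)$-manifolds $L$.}
\end{quote}

The plan is to show that an excluded minor breaks the dual $5$-skeleton into pieces which carry little of $\pi_1M$, and which fit together in a pattern of such low dimension that a certain five-fold cup product vanishes. The difficulty is that a face may lie in arbitrarily many simplices, so dual cells need not be local in $G$.

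Fix a triangulation of $M$. Its dual graph $G$ is connected and has degrees at most $d+1$. A \textit{face} is a face of one of the $d$-simplices, taken up to the identifications. Call a face \textit{large} if its codimension is at most $5$; the $d$-simplices themselves are large. For a face $\alpha$, let $C_\alpha$ be the set of $d$-simplices having $\alpha$ as a face. All identifications are generated by the gluings, so $C_\alpha$ is a connected set of vertices of $G$. If $\alpha$ is a face of $\alpha'$, then $C_{\alpha'}\subset C_\alpha$.

The barycentric subdivision of $M$ has one vertex for each face. For a set $P$ of faces, let $\sub{P}$ be the union of those simplices of the subdivision which have all their vertices in $P$. The union of the open simplices having at least one vertex in $P$ deformation retracts to $\sub{P}$, linearly in each simplex. Cohomology will be taken with local coefficients.

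\begin{lemma}\label{cup}
Let $P$ be a set of faces and $X$ a finite regular cell complex of dimension at most $k$. Suppose that contractible subcomplexes $X_\alpha\subset X$, $\alpha\in P$, are given, with $X_{\alpha'}\subset X_\alpha$ whenever $\alpha$ is a face of $\alpha'$. For a cell $x$ of $X$ put $P_x=\{\alpha\in P: x\subset X_\alpha\}$. If $u_0,\dots,u_k$ are cohomology classes on $\sub{P}$, and $u_j$ vanishes on $\sub{P_x}$ for every $j$-cell $x$, then $u_0\smile\cdots\smile u_k=0$.
\end{lemma}

\begin{proof}
Each simplex of $\sub{P}$ is a flag of faces. By induction over skeleta there is a map $f:\sub{P}\to X$ taking each simplex into $X_\alpha$, where $\alpha$ is the smallest face in its flag. Let $O_x$ be the open star of the barycenter of $x$ in the barycentric subdivision of $X$. A subcomplex of $X$ which meets $O_x$ contains $x$. So every point of $f^{-1}(O_x)$ lies in an open simplex with a vertex in $P_x$, and $f^{-1}(O_x)$ can be deformed within $\sub{P}$ into $\sub{P_x}$.

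The sets $O_x$ with $\dim x=j$ are disjoint, so $u_j$ vanishes on the union $U_j$ of their preimages. Thus $u_j$ comes from the cohomology of the pair $(\sub{P},U_j)$. The open sets $U_0,\dots,U_k$ cover $\sub{P}$, so the product of these relative classes lies in the zero group.
\end{proof}

The next lemma controls the sets $\sub{P_x}$ that will occur. It is the only place where we use $d\geq 15$.

\begin{lemma}\label{rank}
Let $d\geq 15$ and let $\beta_1,\dots,\beta_s$ be large faces. Let $P$ be a set of large faces $\alpha$, each with $C_\alpha$ meeting $C_{\beta_1}\cup\dots\cup C_{\beta_s}$. Then the fundamental group of each component of $\sub{P}$ maps into a subgroup of $\pi_1M$ generated by at most $s^2(d+1)^2$ elements.
\end{lemma}

\begin{proof}
Lift the triangulation to the universal cover and choose lifts $\tilde\beta_1,\dots,\tilde\beta_s$. Let $\Omega$ be the set of their vertices, and put
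$$F=\{\gamma\in\pi_1M:\gamma\Omega\cap\Omega\neq\emptyset\}.$$
The action is free, so $F$ has at most $|\Omega|^2\leq s^2(d+1)^2$ elements. Let $H$ be the subgroup generated by $F$.

For a lift $\tilde\alpha$ of a face in $P$, let $E(\tilde\alpha)$ be the set of $\gamma$ such that $\tilde\alpha$ and some $\gamma\tilde\beta_j$ are faces of a common $d$-simplex. By hypothesis it is nonempty. We claim that it lies in one left coset of $H$. The face $\tilde\alpha$ has at least $d-4\geq 11$ corners, counted with multiplicity. A large face omits at most five corners of a $d$-simplex. So if $\gamma\in E(\tilde\alpha)$, all but at most five corners of $\tilde\alpha$ lie in $\gamma\Omega$. Given $\gamma,\gamma'\in E(\tilde\alpha)$, some corner therefore lies in $\gamma\Omega\cap\gamma'\Omega$, and $\gamma^{-1}\gamma'\in F$.

If $\tilde\alpha$ is a face of $\tilde\alpha'$, then $E(\tilde\alpha')\subset E(\tilde\alpha)$. Hence one coset $\gamma H$ serves for all vertices of a component of the preimage of $\sub{P}$. Since $E(\delta\tilde\alpha)=\delta E(\tilde\alpha)$, the stabilizer of this component fixes $\gamma H$, and so lies in $\gamma H\gamma^{-1}$.
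\end{proof}

Now we use the excluded minor. Recall that a \textit{tree-decomposition} of $G$ assigns a set $V_t$ of vertices to each node $t$ of a tree, so that each edge has both ends in some $V_t$ and each vertex belongs to $V_t$ for a nonempty subtree of nodes $t$. Its \textit{adhesion} is the largest $|V_t\cap V_{t'}|$ over adjacent nodes. The nodes whose sets meet a given connected set of vertices form a subtree, and if this subtree contains the edge $tt'$, then the connected set meets $V_t\cap V_{t'}$. The \textit{torso} at $t$ is the graph induced on $V_t$, with $V_t\cap V_{t'}$ made complete for each neighbor $t'$.

We need the structure theorem of Robertson and Seymour (\textit{Graph minors XVI}, J.~Combin. Theory Ser.~B 89 (2003); see also Diestel, \textit{Graph Theory}, Chapter~12). For every $n$ there is an $\ell\geq 1$ such that each graph with no $K_n$ minor has a tree-decomposition of adhesion at most $\ell$ whose torsos have the following form. After deleting a set $Y$ of at most $\ell$ vertices, the torso is a union $G_0\cup G_1\cup\dots\cup G_r$, $r\leq\ell$, where:
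\begin{itemize}
\item $G_0$ is embedded in a closed connected surface $\Sigma$ with $\dim H_1(\Sigma;\mathbb{Z}_2)\leq\ell$.
\item There are disjoint closed disks $D_1,\dots,D_r\subset\Sigma$, each meeting $G_0$ exactly in a nonempty set of vertices on its boundary.
\item The ``vortices'' $G_1,\dots,G_r$ are pairwise disjoint. If $z_1,\dots,z_q$ are the vertices on $\partial D_i$, in order, then $G_i\cap G_0=\{z_1,\dots,z_q\}$. Moreover $G_i$ has a tree-decomposition $W_{z_1},\dots,W_{z_q}$ along a path, with $z_j\in W_{z_j}$ and $|W_{z_j}|\leq\ell$.
\end{itemize}

\begin{lemma}\label{fill}
For all $n$ and $d$ there is an $N$ with the following property. Let $G$ be a connected graph with degrees at most $d+1$ and no $K_n$ minor. Fix a vertex $o$ and, for each vertex $v$, a connected set $R_v$ containing $v$ and $o$. Then $G$ has a tree-decomposition of adhesion at most $N$ such that for each node $t$ there is a finite simplicial complex $X$ of dimension at most $2$, with a contractible subcomplex $X_A$ for every connected set $A$ meeting $V_t$, satisfying:
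\begin{enumerate}
\item[(i)] if $A'\subset A$, then $X_{A'}\subset X_A$;
\item[(ii)] for each simplex $x$ of $X$ there is a union $B_x$ of at most $N$ of the sets $R_v$ which meets every $A$ with $x\subset X_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the decomposition given by the structure theorem and fix $t$. ``Bounded'' will mean bounded in terms of $n$ and $d$. If $G_0$ is empty, then $V_t=Y$ and we take $X$ to be a point. So assume that $G_0$ is nonempty.

First we draw vertex sets on $\Sigma$. Let $\Gamma=G_0\cup\partial D_1\cup\dots\cup\partial D_r$, regarded as a graph with the same vertices as $G_0$. A vertex $v$ of $G_0$ lying in no vortex is drawn as itself, and we put $W_v=\{v\}$. A vertex $v$ of the vortex $G_i$ belongs to an interval $W_{z_a},\dots,W_{z_b}$ of the sets above, and is drawn as the arc of $\partial D_i$ running through $z_a,\dots,z_b$. For any set $A$ of vertices of $G$, let $[A]\subset\Gamma$ be the subgraph formed by the drawings of the vertices of $(A\cap V_t)\setminus Y$ and by the edges of $G_0$ with both ends in $A$.

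Suppose that $A$ is connected, meets $V_t$, and misses $Y$. Then $A\cap V_t$ is connected in the torso, because a path which leaves $V_t$ and returns does so through a single set $V_t\cap V_{t'}$. The two ends of a vortex edge have overlapping drawings. So $[A]$ is connected and nonempty.

Define the \textit{cost} of a subset $K\subset\Sigma$ to be the least number of sets $R_v$ whose union meets every $A$ with $[A]\cap K\neq\emptyset$. Cost is subadditive, and sets missing $\Gamma$ cost nothing. If $[A]$ contains a vertex $u$ of $\Gamma$, then $A$ meets $W_u$. Since $v\in R_v$, a vertex of $\Gamma$ costs at most $\ell$. A subgraph meeting a closed edge contains one of its ends, so a closed edge costs at most $2\ell$.

Let $Y^+$ consist of $o$ and the neighbors of $Y$ in $G$. Call a vertex of $V_t$ an \textit{exit} if it lies in $Y^+$, or is adjacent to a component of $G-V_t$ which meets $Y^+$. We have $|Y^+|\leq 1+(d+1)\ell$, and each component of $G-V_t$ has at most $\ell$ neighbors. So the number of exits is bounded. Let $Z\subset\Sigma$ consist of the exits lying in $G_0$ and the centers of the disks $D_i$.

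We claim that every $p\in\Sigma$ is joined to $Z$ by a polygonal path $c_p$ of cost at most $3\ell+1$. For $p\in Z$ take the constant path. Otherwise, travel from $p$ until $\Gamma$ is first met, and continue along an edge to a vertex $u$. This costs at most $2\ell$. Next choose a path in $G$ from $u$ to $o$ inside $R_u$, and stop it at its first vertex in $Y\cup\{o\}$. Its vertices in $V_t\setminus Y$ form a path in the torso from $u$ to an exit. Follow this path until it ends or first reaches a vortex, say at $w$. Up to that point it lies in $G_0$. Its vertices before $w$ belong to $R_u$ and to no vortex, so this stretch costs at most $1+\ell$. Finally, if $w$ is in a vortex, then $w$ lies on some $\partial D_i$, and we continue to the center of $D_i$ at no further cost. This proves the claim.

Now we cut $\Sigma$ into disks at bounded cost. Triangulate $\Sigma$ with $\Gamma\cup Z$ as a subcomplex. Each edge $e=pp'$ of this triangulation costs at most $4\ell$. The paths $c_p^{-1}\,e\,c_{p'}$ span $H_1(\Sigma,Z;\mathbb{Z}_2)$, because when they are summed over the edges of a relative cycle the nonconstant $c_p$ cancel in pairs. This group has dimension at most $\ell+|Z|$. Choose a basis among these paths, and let $J$ be the union of $Z$ and the chosen paths. Then $J$ has bounded cost. In the exact sequence
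$$H_1(J,Z;\mathbb{Z}_2)\longrightarrow H_1(\Sigma,Z;\mathbb{Z}_2)\longrightarrow H_1(\Sigma,J;\mathbb{Z}_2)\longrightarrow H_0(J,Z;\mathbb{Z}_2)$$
the first map is onto and the last group is zero. By duality, $H^1(\Sigma\setminus J;\mathbb{Z}_2)\cong H_1(\Sigma,J;\mathbb{Z}_2)=0$. Since $J$ is nonempty, removing a thin open regular neighborhood of $J$ leaves a disjoint union of closed disks. We may assume that their interiors contain every subgraph of $\Gamma$ which misses $J$. Triangulate the disks so that these subgraphs are subcomplexes, and join each disk by an edge to one new vertex. The result is a contractible $2$-complex $X$.

Let $A$ be a connected set meeting $V_t$. If $A$ meets $Y$ or $[A]$ meets $J$, put $X_A=X$. Otherwise $[A]$ is a connected graph in the interior of one of the disks. In that case let $X_A$ be the union of $[A]$ and all its complementary regions in this disk except the one containing the boundary. Each $X_A$ is contractible, and (i) holds.

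For (ii), every $A$ of the first kind meets a fixed union of at most $\ell+\mathrm{cost}(J)$ sets $R_v$. A simplex $x$ outside the disks lies in no other $X_A$. If $x$ lies in a disk, fix $p\in x$, and suppose that $x\subset X_A$ with $A$ of the second kind. The path $c_p$ starts in $X_A$ and ends in $J$, so it meets the frontier of $X_A$ in $\Sigma$, which is contained in $[A]$. Thus $3\ell+1$ further sets $R_v$, depending only on $x$, suffice.
\end{proof}

It remains to find cohomology classes which vanish on every subgroup with few generators. A theorem of Golod provides, for every $m\geq 1$, an infinite group $Q$ with $m+1$ generators in which every subgroup with $m$ generators is finite (\textit{Some problems of Burnside type}, Proc. ICM Moscow 1966; see also Ershov, \textit{Golod--Shafarevich groups: a survey}, arXiv:1206.0490). Let $I\subset\mathbb{Q}[Q]$ be the augmentation ideal, and consider the $1$-cocycle $q\mapsto q-1$ with values in $I$. On a finite subgroup $F$ it is the coboundary of $1-|F|^{-1}\sum_{q\in F}q$.

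For $g\geq m+1$, the group $\pi_1S_g$ maps onto a free group of rank $m+1$, and hence onto $Q$. The cocycle pulls back to a class $a\in H^1(S_g;I)$, which is nonzero. Indeed, if $q-1=qv-v$ for all $q\in Q$, with $v\in I$, then $1-v$ is a nonzero invariant element of $\mathbb{Q}[Q]$, which is impossible for infinite $Q$.

Now we prove $(\ast)$. Take $N$ from Lemma~\ref{fill}, and put $m=(4N)^2(d+1)^2$ and $g_0=m+1$. Let $M=S_g^5\times L$ with $g\geq g_0$, and let $a_1,\dots,a_5$ be the pullbacks of $a$ from the five surface factors. By the K\"unneth formula, $a_1\smile\cdots\smile a_5\neq 0$. Let $P$ be the set of all large faces of some triangulation of $M$. The complement of $\sub{P}$ deformation retracts to the $(d-6)$-skeleton. Poincar\'e duality, with coefficients twisted by the orientation, gives $H^5(M,\sub{P})\cong H_{d-5}(M\setminus\sub{P})=0$. Hence
$$a_1\smile\cdots\smile a_5\neq 0\quad\text{on }\sub{P}.$$

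Call a subset $P'\subset P$ \textit{small} if there are at most $4N$ large faces $\beta$ such that every $C_\alpha$, $\alpha\in P'$, meets one of the $C_\beta$. By Lemma~\ref{rank}, the fundamental group of each component of $\sub{P'}$ then has finite image in $Q$ under each of the five homomorphisms. So all five classes $a_i$ vanish on $\sub{P'}$.

Suppose that the dual graph $G$ has no $K_n$ minor. We measure distance in $G$ by counting large faces. Fix a vertex $o$. A \textit{chain} to $v$ is a sequence of large faces $\beta_1,\dots,\beta_k$, $k\geq 1$, such that $o\in C_{\beta_1}$, $v\in C_{\beta_k}$, and consecutive sets $C_{\beta_j}$ intersect. Chains exist, since $G$ is connected and facets are large. Let $\lambda(v)$ be the least length of a chain to $v$. On any $C_\alpha$, $\alpha\in P$, the values of $\lambda$ differ by at most one. Choose a shortest chain to each $v$, and let $R_v$ be the union of its sets $C_{\beta_j}$. On the $j$th of these sets $\lambda$ takes only the values $j-1$ and $j$, as a smaller value would give a shorter chain to $v$. Apply Lemma~\ref{fill} to these $R_v$.

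Fix a node $t$, with its complex $X$, and let $P_t$ be the set of $\alpha\in P$ for which $C_\alpha$ meets $V_t$. Give $[1,\max\lambda]$ the cell structure with integer vertices, and let $\Lambda_\alpha$ be the convex hull of $\lambda(C_\alpha)$. We apply Lemma~\ref{cup} to $P_t$ and the contractible subcomplexes
$$X_{C_\alpha}\times\Lambda_\alpha\ \subset\ X\times[1,\max\lambda].$$
Consider a cell $x\times e$ of the product, and fix an integer $i\in e$. If $x\times e$ lies in $X_{C_\alpha}\times\Lambda_\alpha$, then $C_\alpha$ meets $B_x$, and does so at a vertex where $i-1\leq\lambda\leq i+1$. Such a vertex lies in the $j$th set of one of the at most $N$ chains making up $B_x$, with $i-1\leq j\leq i+2$. So the faces $\alpha$ in question form a small set. The product complex has dimension at most $3$, and Lemma~\ref{cup} gives
$$a_1\smile a_2\smile a_3\smile a_4=0\quad\text{on }\sub{P_t}.$$

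Finally apply Lemma~\ref{cup} to $P$ and the decomposition tree, assigning to $\alpha$ the subtree of nodes $t$ for which $C_\alpha$ meets $V_t$. The faces belonging to a node $t$ form $P_t$, where $u_0=a_1\smile\cdots\smile a_4$ vanishes. If $\alpha$ belongs to an edge $tt'$, then $C_\alpha$ contains one of the at most $N$ simplices $\sigma\in V_t\cap V_{t'}$. Since $C_\sigma=\{\sigma\}$, these faces form a small set, where $u_1=a_5$ vanishes. Thus $a_1\smile\cdots\smile a_5=0$ on $\sub{P}$, a contradiction. Therefore $\eta(S_g^5\times L)\geq n$.

\section*{Extensions}

\textit{If only simplicial complexes are admitted as triangulations, then $(\ast)$ holds for all $d\geq 10$}, and in particular for $S_g^5$ itself. Only Lemma~\ref{rank} needs a change. Let $F$ now be the set of $\gamma$ such that some vertex of $\gamma\Omega$ is equal or adjacent to a vertex of $\Omega$. The complex has no loops or multiple edges, so each ordered pair of points of $\Omega$ accounts for at most one $\gamma$, and again $|F|\leq|\Omega|^2$. A large face $\tilde\alpha$ has at least six vertices, so it meets $\gamma\Omega$ for every $\gamma\in E(\tilde\alpha)$. Its vertices are mutually adjacent, and hence $\gamma^{-1}\gamma'\in F$ for all $\gamma,\gamma'\in E(\tilde\alpha)$. The rest of the proof is the same.

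\medskip

Dimension three is different: \textit{every closed connected orientable $3$-manifold $M$ has a triangulation with planar dual graph}, so $\eta(M)\leq 4$. We use two standard facts. By the theorem of Lickorish and Wallace, $M$ is obtained by integer surgery on a link in $S^3$. Secondly, let $\Pi\subset M$ be a \textit{simple} polyhedron, that is, one in which the link of each point is a circle, a theta graph, or $K_4$. Points of the last two kinds form its singular graph. If the $1$-strata, the $2$-strata and the components of $M\setminus\Pi$ are all open cells, then $\Pi$ is dual to a triangulation of $M$, whose dual graph is the singular graph of $\Pi$ (Matveev, \textit{Algorithmic Topology and Classification of $3$-Manifolds}, Section~1.1).

Choose a connected diagram of the link on $S^2$. After adding kinks, we may assume that each component has both an overcrossing and an undercrossing. Thicken the $i$th component to an immersed band, with coordinates $(s,u)\in S^1\times[-1,1]$, so that the bands overlap only in one square at each crossing. In $S^3=(S^2\times\mathbb{R})\cup\{\pm\infty\}$, erect over this band a tube $T_i$ of vertical thickness $1-|u|$. The tube rests on $S^2\times 0$, except that over each square the overcrossing tube rests on the undercrossing one. The interiors of the $T_i$ are disjoint open solid tori whose cores form the link. We regard $\partial T_i$ as an abstract torus, divided by the circles $u=\pm1$ into an upper and a lower annulus.

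The union of $S^2\times 0$ and the $\partial T_i$ is a simple polyhedron. Near a corner of a square it is the union of the graphs of the functions $0$, $\max(x,0)$ and $\max(x,0)+\max(y,0)$, which is the cone on $K_4$. Its singular graph projects homeomorphically onto the union of the edges of the bands.

Now choose a curve $\mu_i\subset\partial T_i$ of the surgery slope which runs once, monotonically, in the $s$ direction. Over every square let it follow the line $u=0$ \textit{on the side facing the other tube}. Between squares let it cross the circles $u=\pm1$ transversely, as often as is needed to change sides and to realize the slope. Replace each $T_i$ by a solid torus with a meridian disk bounded by $\mu_i$. This produces $M$. Let $\Pi$ be the previous polyhedron together with these disks.

The polyhedron $\Pi$ is simple. It has a new vertex wherever some $\mu_i$ crosses an old singular edge. It also has one over the center of each square, where two disks are attached on opposite sides of a sheet along transverse curves. We check that the singular graph still projects injectively to $S^2$. Away from the squares, the projection of $\mu_i$ is monotone along its band, and touches the edge of the band only at vertices of $\Pi$. Over a square, both curves and all four old singular edges lie on the common face of the two tubes, which projects injectively. So the singular graph is planar.

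Every closed singular curve passes over a square and hence through a vertex, so the $1$-strata are open arcs. The components of $M\setminus\Pi$ are the regions about $\pm\infty$ and the new open solid tori with their meridian disks removed; all are open balls. The $2$-strata are the meridian disks, the regions of $S^2$ outside the bands, and the regions cut out on the tori $\partial T_i$. The regions outside the bands are disks because the diagram is connected. On $\partial T_i$, each undercrossing contributes three arcs across the upper annulus, and each overcrossing three arcs across the lower annulus. So both annuli are cut into disks, and $\mu_i$, which crosses these arcs, cuts disks into disks. Thus $\Pi$ is dual to a triangulation with planar dual graph.

\medskip

For a restricted kind of triangulation, planarity already fails in dimension four. A PL triangulation is \textit{balanced} if its vertices are colored with $d+1$ colors, all of which occur on each $d$-simplex. These are the triangulations encoded by edge-colored graphs in crystallization theory. \textit{If $d\geq 4$, if $M$ has a balanced triangulation with planar dual graph, and if $\pi_1M$ is not a nontrivial free product, then $\pi_1M$ is trivial or $\mathbb{Z}$.} In particular the torus $T^d$ has no such triangulation.

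To see this, give each edge of $G$ the color missing from its facet. The faces of codimension two correspond to the two-colored cycles of $G$, and $\pi_1M$ is the quotient of $\pi_1G$ by these cycles. Draw $G$ on $S^2$ and fix one such cycle $c$. If another one, $c'$, meets it, then $c\cup c'$ uses at most four colors. So it lies in the open star of a vertex of a fifth color, and every loop in $c\cup c'$ is null-homotopic in $M$. We may therefore cut $c'$ where it meets $c$, close up the pieces along $c$, and use these loops as relators in place of $c'$. Every relator now lies on one side of $c$, so $\pi_1M$ is the free product of the groups carried by the two sides. One of these is trivial. Then $c$ bounds a disk in $S^2$ made of regions of $S^2\setminus G$ whose boundaries are null-homotopic in $M$. This holds for every $c$, so $\pi_1M$ is the fundamental group of $G$ with all such regions filled in. That is a subcomplex of $S^2$, and its fundamental group is free.

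\section*{Applications}

Many algorithms on triangulated manifolds are fast when the dual graph is sparse, and this has led to the problem of how sparse it can be made. Call a class of graphs \textit{sufficient} for a family of manifolds if each of them has a triangulation whose dual graph, ignoring loops and multiple edges, is in the class. Husz\'ar, Spreer and Wagner showed that no class of bounded treewidth is sufficient for closed orientable $3$-manifolds (\textit{On the treewidth of triangulated $3$-manifolds}, J.~Comput. Geom. 10(2) (2019), 70--98). Bonnet and Husz\'ar showed that a class of bounded twin-width is sufficient for the compact smooth manifolds of each dimension (\textit{On the twin-width of smooth manifolds}, arXiv:2407.10174; see also their \textit{Bounded twin-width refinement of triangulations}, arXiv:2611.37666). Excluding a minor is weaker than having bounded treewidth and stronger than having bounded twin-width, so neither result decides this case.

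By $(\ast)$, no proper minor-closed class is sufficient for the closed smooth $d$-manifolds when $d\geq 15$. For simplicial complexes, the setting of the first paper of Bonnet and Husz\'ar, this holds when $d\geq 10$. In these dimensions their theorem cannot be strengthened to planarity, to bounded genus, or to any excluded minor.

For closed orientable $3$-manifolds we get a complete answer: \textit{a minor-closed class is sufficient if and only if it contains all planar graphs}. The construction above gives one direction. Conversely, a minor-closed class which omits a planar graph has bounded treewidth (Robertson and Seymour, \textit{Graph minors V}, J.~Combin. Theory Ser.~B 41 (1986)), and the theorem of Husz\'ar, Spreer and Wagner applies.

We do not know whether $\eta(M)$ is bounded on closed $d$-manifolds for any $d$ with $4\leq d\leq 14$, and there is no reason to expect that $15$ is the true threshold.

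\section*{Acknowledgements}

Lemma~\ref{cup} is the cup product argument of Lusternik--Schnirelmann theory. Gromov applied it to the fibers of maps (\textit{Singularities, expanders and topology of maps, Part~2}, Geom. Funct. Anal. 20 (2010)). Freedman used it to force one piece of a decomposition to carry a subgroup of large rank (\textit{Group width}, 2010). The cocycle $q\mapsto q-1$ represents the Berstein class. Cutting a surface along paths to a root, and intersecting these with distance layers, follows Eppstein (\textit{Diameter and treewidth in minor-closed graph families}) and Dujmovi\'c, Morin and Wood (\textit{Layered separators in minor-closed graph classes with applications}). Building a spine from tubes laid along a link diagram is a standard construction, found in Matveev's book; the step added here is the routing of the surgery curves.

\end{document}
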